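\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\w}{\omega}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\title{Walks of prescribed weight in time single-exponential\\ in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a directed graph with $n$ vertices whose edge weights are vectors in
$\{-M,\ldots,M\}^d$, and a target $t\in\Z^d$ written in binary. We give a deterministic
algorithm that reports all pairs of vertices joined by a walk of weight exactly $t$ in
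$\Ot((C\sqrt d\,M)^d\,n^{\w(d+1)})$ time, where $C$ is an absolute constant and $\w$ is the
exponent of matrix multiplication. If the edges also have costs, cheapest such walks are
evaluated in $\Ot((C\sqrt d\,M)^{2d}\,n^{3(d+1)})$ time. These are the reachability problem for
integer vector addition systems with states and the shortest path problem for periodic graphs.
To our knowledge, they had no algorithm with an exponent linear in $d$. Even for membership in
the Parikh image of a finite automaton, a special case, the known exponent was $O(d^2)$. Under
the Strong Exponential Time Hypothesis, the exponent of $M$ in the first bound is optimal and
the exponent of $n$ is optimal up to a constant factor.

For $d=1$ we reduce the running time to $\Ot(Mn^\w)$. The same bound holds for reachability in
one-counter automata, where the counter must stay nonnegative and may be tested for zero. The
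earlier bounds were at least quadratic in $M$.
\end{abstract}

\section{Introduction}\label{s:intro}

Shortest path problems ask for a walk of least weight. In the {\em Exact Walk} problem the
weight is prescribed. The input is a directed graph with $n$ vertices, possibly with loops and
parallel edges, whose edge weights lie in $\{-M,\ldots,M\}^d$, together with a target
$t\in\Z^d$. We have to determine the pairs $(u,v)$ for which some walk from $u$ to $v$ has total
weight $t$. A walk may repeat vertices and edges, and the weights of cycles are unrestricted.
In {\em Cheapest Exact Walk} every edge also has a nonnegative real cost, and we ask for the
least cost of such a walk.

The problem appears under several names. For $d=1$ it is the exact path length problem of
Nyk\"anen and Ukkonen \cite{NU02}. In verification it is reachability in integer vector
addition systems with states \cite{HH14}, and it is closely related to the emptiness problem for
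Parikh automata \cite{KR03}. If each transition of an automaton over $d$ letters is weighted by
the unit vector of its letter, it asks whether some accepted word has given letter counts. This
is membership in the {\em Parikh image}. The version with costs is the shortest path problem in
$d$-dimensional periodic graphs \cite{HW95}.

Exact Walk is NP-complete. H\"ofting and Wanke \cite{HW95} showed that it is solvable in
polynomial time, even with costs, when $d$ is fixed and the weights are written in unary. The
question is then how the degree of the polynomial depends on $d$. For membership in the Parikh
image, the normal form theorem of Kopczy\'nski and To \cite{KT10,To10} gives time
$(dn)^{O(d^2)}$, up to logarithmic factors in the target. We know of no earlier bound with a
subquadratic exponent.

The question is well understood for graphs with one vertex. There, Exact Walk is the integer
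program $Ax=t$, $x\ge0$, with $d$ equations. Papadimitriou's algorithm \cite{Pa81} has an
exponent quadratic in $d$, and Eisenbrand and Weismantel \cite{EW20} made the exponent linear.
Jansen and Rohwedder \cite{JR23} then obtained, up to lower order factors, time
$O(\sqrt d\,M)^d$ for feasibility and $O(\sqrt d\,M)^{2d}$ for optimization. Both improvements
rearrange the summands of a solution, which a graph may not allow. For example, take a path of
zero-weight edges whose vertices carry, in this order, loops of weights
$e_1,\ e_2-Me_1,\ \ldots,\ e_d-Me_{d-1}$. Every walk of weight $e_d$ has a prefix of weight
$M^{d-1}e_1$. A cube that contains all prefix weights thus has $M^{\Omega(d^2)}$ points.

Our first result shows that the bounds for one vertex extend to all graphs at the price of a
factor $n^{O(d)}$.\footnote{The notation $\Ot$ hides a polynomial, independent of $d$, in the
logarithms of $n$, $M$ and the numbers in the input. We fix any $\w\le3$ larger than the
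exponent of matrix multiplication; $\w=2.372$ is admissible \cite{ADV25}. A recent preprint
\cite{OA26} bounds the exponent by $9/4$. Adding or comparing two costs takes unit time.}

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that Exact Walk can be solved, deterministically and for
all pairs of vertices, in $\Ot((C\sqrt d\,M)^d\,n^{\w(d+1)})$ time. Cheapest Exact Walk can be
solved for all pairs in $\Ot((C\sqrt d\,M)^{2d}\,n^{3(d+1)})$ time.
\end{theorem}

In particular, membership in the Parikh image of an automaton with $n$ states and $d$ letters
takes $\Ot((dn)^{O(d)})$ time. The known hardness of Subset Sum \cite{ABHS22} shows that the
exponents in the first bound are of the right order.

\begin{proposition}\label{p:lower}
Assume the Strong Exponential Time Hypothesis (SETH), and fix $d\ge1$ and $0<\delta<1$. Then
Exact Walk, for a single pair and on graphs with $O(n)$ edges, cannot be solved in
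$\Ot(M^{d-\delta}n^{O(1)})$ time. If $d\ge2$, it cannot be solved in $\Ot(n^{d-\delta})$ time
even for $M=1$.
\end{proposition}

The main idea of Theorem \ref{t:main} is as follows. We would like to split a walk of weight $t$
into two parts of weight about $t/2$ and recurse, since each level of the recursion would then
involve only a small box of weights. Yuster \cite{Yu10} does this for positive scalar weights,
and Jansen and Rohwedder do it for integer programs. A walk with vector weights need not have
a prefix of weight near $t/2$. It can be halved with several cuts, but then the number of pieces
threatens to grow from level to level. We therefore work with {\em bundles} of $d+1$ walks.
A necklace splitting argument divides every bundle into two bundles of $d+1$ walks each, while
halving both the weight and the number of edges, up to a small error. Decompositions of this
kind were found in formal language theory, in the proofs that the word problem of $\Z^d$ is a
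multiple context-free language \cite{Sa15,Ho18,GMS22}. The alternating form that we use is
closest to that of Gebhardt, Meunier and Salvati \cite{GMS22}. What we need in addition is the
balance, which gives logarithmic depth and small boxes, and the fact that gluing two bundles
is a product of square matrices.

In dimension one the dependence on $n$ can be improved, and a richer model can be handled. In a
{\em one-counter automaton} each edge adds its weight to a counter. There may also be {\em test
edges}, which have weight $0$ and can be used only when the counter is $0$. A {\em run} is a walk
that respects the tests and keeps the counter nonnegative.

\begin{theorem}\label{t:main-2}
For $d=1$, Exact Walk can be solved deterministically for all pairs in $\Ot(Mn^\w)$ time. Given a
one-counter automaton with $n$ states and weights in $\{-M,\ldots,M\}$, and integers $a,b\ge0$,
the same time suffices to report all pairs $(u,v)$ that have a run from $u$ with counter $a$ to
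$v$ with counter $b$.
\end{theorem}

The algorithm of \cite{NU02} for $d=1$ takes $O(M^2n^3+|t|\min\{|t|,M\}n^2)$ time. For weights in
$\{-1,0,1\}$ and walks of total weight zero, time $\Ot(n^\w)$ was obtained by Bradford \cite{Br17}
and by Mathiasen and Pavlogiannis \cite{MP21}; see \cite{HKP21} for one-counter systems. Storing
the counter modulo $M$ in the state extends these algorithms to larger weights, in
$\Ot((Mn)^\w)$ time. Neither factor of $Mn^\w$ is likely to be improved on its own. For $M$ this
is Proposition \ref{p:lower}, and for $n^\w$ it holds because the all-pairs problem contains
Boolean matrix multiplication. Our proof repeatedly contracts the peaks of a walk, as in
\cite{MP21}, and uses the halving technique of \cite{Yu10} for monotone walks. With general
weights the two sides of a peak need not visit common levels. We show that windows of $O(M)$
weights are nevertheless enough to match them.

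Section 2 collects notation and known tools. Section 3 introduces bundles and proves the
splitting lemma. Theorems \ref{t:main} and \ref{t:main-2} are proved in Sections 4 and 5, and
Proposition \ref{p:lower} in Section 6. We end with some open questions.

\section{Preliminaries}\label{s:prelim}

We write $V$ for the vertex set and $\|\cdot\|$ for the maximum norm, and we assume $M\ge1$.
Among edges with the same ends and the same weight only a cheapest one matters, so we assume
that there are at most $n^2(2M+1)^d$ edges. Every vertex carries an {\em empty walk}, of weight
and cost zero. The {\em length} of a walk is its number of edges. Logarithms are to base $2$.

\begin{definition}[Sumset product]
Let $A$ and $B$ be $N\times N$ matrices whose entries are subsets of $\Z^d$. Their {\em sumset
product} has the entry $\bigcup_r\{x+y: x\in A[i,r],\ y\in B[r,j]\}$ in position $(i,j)$.
\end{definition}

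\begin{lemma}\label{l:product}
Suppose that all entries of $A$ lie in one cube with at most $s$ integer points per side, and
likewise for $B$. Then the sumset product can be computed in $(2s)^dN^\w$ time, times a
polynomial in $d$ and $\log(2sN)$.
\end{lemma}
\Proof
This is the usual Kronecker substitution. Translate both cubes into $\{0,\ldots,s-1\}^d$ and read
each vector as an integer in base $2s$. Adding two vectors creates no carries. Encode a set $X$
of such integers by $\sum_{x\in X}\beta^x$, where $\beta$ is the least power of two larger than
$Ns^d$. Multiply the resulting integer matrices, whose entries have $O((2s)^d\log\beta)$ bits.
The nonzero base-$\beta$ digits of the product give the answer.
\qed

We use three classical results.

\begin{theorem}[Hobby and Rice \cite{HR65}]\label{t:HR}
For every integrable $g:[0,\ell]\to\R^k$ there are points
$0=s_0\le s_1\le\cdots\le s_k\le s_{k+1}=\ell$ such that
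$\sum_{j=0}^k(-1)^j\int_{s_j}^{s_{j+1}}g=0$.
\end{theorem}

\begin{theorem}[Spencer \cite{Sp85}; Lov\'asz, Spencer and Vesztergombi \cite{LSV86}]\label{t:Sp}
There is an absolute constant $c\ge1$ with the following property. For $r\le k$, vectors
$f_1,\ldots,f_r\in[-1,1]^k$ and numbers $x_1,\ldots,x_r\in[0,1]$, there are
$y_1,\ldots,y_r\in\{0,1\}$ with $\|\sum_i(x_i-y_i)f_i\|\le c\sqrt k$.
\end{theorem}

\begin{theorem}[Steinitz lemma \cite{GS80}]\label{t:St}
Vectors in $\R^d$ of norm at most $\Delta$ that sum to zero can be ordered so that all partial
sums have norm at most $d\Delta$.
\end{theorem}

The next lemma is a standard bound on the length of a solution. Its proof follows the use of the
Steinitz lemma in \cite{EW20}. Only the logarithm of the bound will enter our running times. Put
$$
\Lambda=n^2+n\,(\|t\|+n^2M+1)\,(4dnM+2)^d\;.
$$

\begin{lemma}\label{l:short}
For every walk of weight $t$ there is a walk of length at most $\Lambda$ with the same ends, the
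same weight, and no greater cost.
\end{lemma}
\Proof
Cut the walk at the first visit to each of its vertices. This gives at most $n$ pieces. Remove
simple cycles from each piece until it has no repeated vertex. What remains is a walk $W_0$ of
length less than $n^2$ that visits every vertex of the original walk. The removed cycles have
total weight $b$ with $\|b\|\le\|t\|+n^2M$. As long as some nonempty collection of them has total
weight zero, discard it. Let $a_1,\ldots,a_N$ be the weights of the remaining cycles. Inserting
these cycles into $W_0$ gives a walk of weight $t$, of no greater cost, and of length at most
$n^2+nN$.

Suppose that $N\ge1$. The vectors $a_i-b/N$ sum to zero and have norm at most $2nM$. By Theorem
\ref{t:St}, the $a_i$ can be ordered so that each partial sum is within $2dnM$ of the segment
from $0$ to $b$. The partial sums are distinct, since no nonempty collection has weight zero.
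The segment is covered by $\|b\|+1$ cubes of radius $1/2$. Hence
$N\le(\|b\|+1)(4dnM+2)^d$.
\qed

\section{Bundles}\label{s:bundles}

Throughout this section and the next, $k=d+1$ and $\sigma=\lceil c\sqrt k\,\rceil$, where $c$ is
the constant of Theorem \ref{t:Sp}.

\begin{definition}[Bundle]
A {\em bundle} is a sequence $B=(W_1,\ldots,W_k)$ of walks, some of which may be empty. Its
weight $w(B)$, length $\ell(B)$ and cost are the sums of those of its walks. If $W_i$ leads from
$u_i$ to $v_i$, the {\em ends} of $B$ are $(u_1,v_1,\ldots,u_k,v_k)\in V^{2k}$.
\end{definition}

\begin{definition}[Split]
A {\em pattern} is a sequence $\pi=(\pi_1,\ldots,\pi_k)$ of nonnegative integers with sum $k$.
To {\em split} $B$ with pattern $\pi$, cut each $W_i$ into $\pi_i+1$ consecutive pieces, which may
be empty. List the $2k$ pieces in order, beginning with those of $W_1$. The pieces in odd
positions form a bundle $B'$, and those in even positions form a bundle $B''$.
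\end{definition}

\begin{lemma}\label{l:split}
Let $B$ be a bundle.
\begin{enumerate}
\item[(i)] It has a split such that both $B'$ and $B''$ have weight within $\sigma M$ of $w(B)/2$
and length at most $\ell(B)/2+\sigma$.
\item[(ii)] If $\ell(B)\ge2$, it has a split such that both $B'$ and $B''$ are shorter than $B$.
\end{enumerate}
\end{lemma}
\Proof
Let $\ell=\ell(B)$; we may assume $\ell\ge1$. Number the edge occurrences of $W_1,\ldots,W_k$
consecutively by $e=1,\ldots,\ell$, and let $e$ occupy the open interval $(e-1,e)$. Let $i(e)$ be
the index of the walk containing $e$. For real numbers $0\le s_1\le\cdots\le s_k\le\ell$ define
$$
\chi(\tau)=(-1)^{\,i(e)-1+|\{j\,:\,s_j<\tau\}|}\qquad\mbox{for }\tau\in(e-1,e)\;.
$$
If all the $s_j$ are integers, they describe a split. The $j$th cut is made at position $s_j$,
and if this position belongs to several walks, it is made in the first of them. The piece that
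contains $e$ then has position $i(e)+|\{j:s_j\le e-1\}|$ in the list. So $e$ belongs to $B'$
exactly when $\chi=1$ on $(e-1,e)$.

For (ii), take $s_2=\cdots=s_k=\ell$. Changing $s_1$ from $\ell$ to $1$ changes the sign of the
second edge and not that of the first. One of these two choices therefore separates the two
edges.

For (i), let $f_e=(w(e)/M,\,1)\in[-1,1]^k$, where $w(e)$ is the weight of $e$. Apply Theorem
\ref{t:HR} to the function that equals $(-1)^{i(e)-1}f_e$ on $(e-1,e)$, and use the resulting
points $s_j$ to define $\chi$. Let $x_e$ be the measure of the part of $(e-1,e)$ on which
$\chi=1$. The conclusion of the theorem reads $\sum_e(2x_e-1)f_e=0$, that is,
$$
\sum_e x_ef_e=\frac12\sum_e f_e\;.
$$
Call $e$ {\em mixed} if $(e-1,e)$ contains one of the points $s_j$. At most $k$ edges are mixed,
and $x_e\in\{0,1\}$ for all others. Theorem \ref{t:Sp}, applied to the mixed edges, gives
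$y_e\in\{0,1\}$, with $y_e=x_e$ on the other edges, such that
\begin{equation}\label{e:balance}
\Big\|\sum_e y_ef_e-\frac12\sum_e f_e\Big\|\le\sigma\;.
\end{equation}

It remains to realize $y$ by integer cuts. Consider the points $s_j$ inside a mixed edge $e$.
We may move all of them to $e$, or we may move the first to $e-1$ and the rest to $e$. Both moves
keep the points in order and leave $\chi$ unchanged on all other edges. Both make $\chi$ constant
on $(e-1,e)$, and the two constants are opposite. Choose the move for which the constant is
$2y_e-1$, and do so for every mixed edge. We obtain a split in which $B'$ consists of the edges
with $y_e=1$. The first $d$ coordinates of (\ref{e:balance}) bound its weight and the last
coordinate bounds its length. The same bounds hold for $B''$, since (\ref{e:balance}) is
unchanged when every $y_e$ is replaced by $1-y_e$.
\qed

The algorithm never has to find these splits. It tries all patterns and all vertices at which
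the cuts could be made.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We treat the two problems together, viewing Exact Walk as the case in which all costs are zero.
Put $\rho=(2\sigma+1)M$. For $z\in\R^d$ let $Q(z)=\{y\in\Z^d:\|y-z\|\le\rho\}$.

\subsection{Squaring a table}

A {\em table centered at $z$} assigns a value $T(p,y)\in[0,\infty]$ to every $p\in V^{2k}$ and
$y\in Q(z)$. Its value is $\infty$ for all other $y$. A table is {\em sound} if each finite value
$T(p,y)$ is the cost of some bundle with ends $p$ and weight $y$. It {\em captures} a bundle $B$
with ends $p$ if $T(p,w(B))$ is at most the cost of $B$.

Fix a pattern $\pi$, and regard each of $p',p''\in V^{2k}$ as a sequence of $k$ pairs of vertices.
Interleave the two sequences, starting with $p'$, and divide the $2k$ pairs into consecutive groups
of sizes $\pi_1+1,\ldots,\pi_k+1$. Call $p'$ and $p''$ {\em $\pi$-compatible} if, within every
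group, each pair ends at the vertex where the next one starts. In that case let
$\pi(p',p'')\in V^{2k}$ list the first and last vertex of each group.

If $B$ splits into $B'$ and $B''$ with pattern $\pi$, then their ends $p',p''$ are
$\pi$-compatible and $B$ has ends $\pi(p',p'')$. Conversely, any two bundles with $\pi$-compatible
ends can be glued to a bundle with ends $\pi(p',p'')$. Weights and costs add. Define
$$
T^2(p,y)=\min\ \{\,T(p',y')+T(p'',y'')\,\}\;,
$$
where the minimum is over all patterns $\pi$, all $\pi$-compatible $p',p''$ with $\pi(p',p'')=p$,
and all $y',y''$ with $y'+y''=y$. By the preceding remarks, $T^2$ is sound if $T$ is. Moreover, if
$T$ captures both parts of some split of $B$, then $T^2$ captures $B$.

\begin{lemma}\label{l:square}
For a table $T$, all values of $T^2$ can be computed in $\Ot(O(\sqrt d\,M)^{2d}\,n^{3k})$ time.
If all values of $T$ are $0$ or $\infty$, then $\Ot(O(\sqrt d\,M)^{d}\,n^{\w k})$ time suffices.
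\end{lemma}
\Proof
There are $\binom{2k-1}{k}<4^k$ patterns, and we handle each separately. Compatibility with $\pi$
consists of $\sum_i\pi_i=k$ equations. Each of them concerns two consecutive pairs, so it equates
a coordinate of $p'$ with a coordinate of $p''$. No coordinate occurs in two equations. After
permuting coordinates, the compatible pairs are therefore exactly
$$
p'=(\alpha,\kappa),\qquad p''=(\kappa,\beta),\qquad\alpha,\kappa,\beta\in V^k\;,
$$
and $\pi(p',p'')$ is a fixed permutation of $(\alpha,\beta)$.

A cube $Q(z)$ has at most $s=2\rho+1=O(\sqrt d\,M)$ points per side. Trying all
$\alpha,\kappa,\beta,y',y''$ takes $n^{3k}s^{2d}$ steps, which gives the first bound. For the
second, let $A[\alpha,\kappa]=\{y':T(p',y')=0\}$ and $B[\kappa,\beta]=\{y'':T(p'',y'')=0\}$. The
contribution of $\pi$ is the sumset product of these two $n^k\times n^k$ matrices, and Lemma
\ref{l:product} applies. The factor $4^k$ and all polynomial factors in $d$ are absorbed in the
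base of the $d$th power.
\qed

\subsection{Doubling up to the target}

\begin{figure}[t]
\begin{center}
\framebox{\hspace{0.3cm}\parbox{4.6in}{
\begin{tabbing}
{\tt algorithm} {\bf exact-walk}$(G,t)$\\[4pt]
$S_1\gets$ the table of least costs of bundles with at most one edge\\[2pt]
{\tt for} \= $r\gets1$ {\tt to} $2\sigma$\\[2pt]
\> $S_{r+1}\gets\min\{S_r,S_r^2\}$, restricted to $Q(0)$\\[2pt]
$T_0\gets S_{2\sigma+1}$ ; $L\gets\lceil\log\Lambda\rceil$\\[2pt]
{\tt for} $j\gets1$ {\tt to} $L$\\[2pt]
\> $T_j\gets T_{j-1}^2$, restricted to $Q(t/2^{L-j})$\\[2pt]
{\tt return} $T_L((u,v,v,\ldots,v),\,t)$ for all $u,v\in V$
\end{tabbing}
}\hspace{0.3cm}}
\end{center}
\caption{\label{f:exact}Computing the least cost of a walk of weight $t$.}
\end{figure}

The algorithm is given in Figure \ref{f:exact}. All its tables are sound, because soundness is
preserved by squaring, restricting and taking minima. Write $z_j=t/2^{L-j}$.

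\begin{lemma}\label{l:base}
The table $T_0$ captures every bundle of length at most $2\sigma+1$.
\end{lemma}
\Proof
All these bundles have weight in $Q(0)$, by the choice of $\rho$. We show by induction that $S_r$
captures every bundle of length at most $r$. This is the definition of $S_1$. By Lemma
\ref{l:split}(ii), a bundle of length $r+1\ge2$ splits into two bundles of length at most $r$, so
it is captured by $S_r^2$.
\qed

\begin{lemma}\label{l:levels}
For $0\le j\le L$, the table $T_j$ captures every bundle $B$ with $w(B)\in Q(z_j)$ and
$\ell(B)\le2\sigma+2^j$.
\end{lemma}
\Proof
The case $j=0$ follows from Lemma \ref{l:base}. For $j\ge1$, split $B$ as in Lemma
\ref{l:split}(i). Each part has length at most $(\sigma+2^{j-1})+\sigma$. Its weight is within
$\rho/2+\sigma M\le\rho$ of $z_j/2=z_{j-1}$. Thus $T_{j-1}$ captures both parts, and $T_{j-1}^2$
captures $B$. The restriction to $Q(z_j)$ keeps the relevant value.
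\qed

Suppose that some walk from $u$ to $v$ has weight $t$. By Lemma \ref{l:short}, the least cost of
such a walk is attained by one of length at most $\Lambda\le2^L$. Together with $k-1$ empty walks
at $v$, it forms a bundle with ends $(u,v,v,\ldots,v)$ and weight $t=z_L$. Lemma \ref{l:levels}
shows that $T_L$ captures this bundle. Conversely, the walks of any bundle with these ends
concatenate to a walk from $u$ to $v$. By soundness, the algorithm returns exactly the least cost,
and it returns $\infty$ if there is no walk of weight $t$.

\subsection{Running time}

The table $S_1$ has at most $n^{2k}(2\rho+1)^d$ values, and each is read off directly from the
edges. The algorithm then squares a table
$$
2\sigma+L=O\big(\log(\|t\|+2)+d\log(2dnM)\big)
$$
times. Lemma \ref{l:square}, with $k=d+1$, gives both bounds of Theorem \ref{t:main}. \qed

\section{Proof of Theorem \ref{t:main-2}}\label{s:main-2}

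In this section $d=1$. A {\em relation} is a set of triples $(u,x,v)\in V\times\Z\times V$, and
$x$ is the weight of the triple. The product of two relations is
$$
XY=\{(u,x+y,v):(u,x,r)\in X,\ (r,y,v)\in Y\mbox{ for some }r\}\;.
$$
We write $X^*$ for the union of all powers of $X$, including the identity relation
$\{(v,0,v):v\in V\}$. For real $p,q$, the relation $X[p,q]$ consists of the triples of $X$ with
weight in $[p,q]$, and $X[p]=X[p,p]$. By Lemma \ref{l:product}, two relations whose weights lie in
intervals of length $O(M)$ can be multiplied in $\Ot(Mn^\w)$ time. The {\em converse} of $X$ is
$\bar X=\{(v,-x,u):(u,x,v)\in X\}$. Taking converses reverses the order of a product.

\subsection{Monotone walks and single peaks}

Let $U$ be a relation with weights in $[0,M]$, and let $D$ be a relation with weights in $[-M,0]$.
The first lemma is the halving argument of \cite[Section 5]{Yu10}, stated for exact weights.

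\begin{lemma}\label{l:window}
For $z\ge0$, the relations $U^*[z-3M,z+3M]$ and $D^*[-z-3M,-z+3M]$ can be computed in
$\Ot(Mn^\w)$ time.
\end{lemma}
\Proof
By taking converses it suffices to treat $U$. A shortest factorization of a triple of $U^*[0,4M]$
never reaches the same vertex twice with the same weight, so it has fewer than $n(4M+1)$ factors.
We obtain $U^*[0,4M]$ by adding the identity to $U$ and squaring $\lceil\log(n(4M+1))\rceil$
times, each time discarding weights above $4M$. This settles $z\le M$.

For $z>M$, compute $Y=U^*[z/2-3M,z/2+3M]$ recursively. A product of weight $y$ has a prefix whose
weight is within $M/2$ of $y/2$. If $|y-z|\le3M$, this prefix and the remaining suffix both belong
to $Y$. So the required relation is $(YY)[z-3M,z+3M]$.
\qed

A {\em peak} is a sequence of consecutive triples from $U$ followed by a sequence from $D$. Either
part may be empty. If the parts have weights $x$ and $-z$, we call $x$ the {\em rise} and $z$ the
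{\em fall}. Let
$$
P(h)=U^*[0,h]\,D^*\qquad\mbox{and}\qquad\Pi(h)=P(h)[-M,M]\;.
$$
We shall use the following observation twice. If $x\ge0$ and a sequence from $D$ falls by at least
$x-M$, then its shortest prefix that falls by at least $x-M$ falls by at most $x$.

\begin{lemma}\label{l:peak}
Let $h\ge0$ and $t$ be integers, and put $s=M\lceil\log(h+1)\rceil$. In $\Ot(Mn^\w)$ time one can
compute
\begin{enumerate}
\item[(i)] a relation $X(h)$ with $\Pi(h)\subseteq X(h)\subseteq\Pi(h+s)$;
\item[(ii)] the relation $P(h)[t]$.
\end{enumerate}
\end{lemma}
\Proof
(i) We define $X(h)$ for all real $h\ge0$. If $h\le M$, let
$X(h)=(U^*[0,h]\,D^*[-2M,0])[-M,M]$, which equals $\Pi(h)$. If $h>M$, let
$$
X(h)=X(\tfrac h2)\ \cup\
\Big(U^*[\tfrac h2,\tfrac h2+M]\ \,X(\tfrac h2)\ \,D^*[-\tfrac h2-3M,-\tfrac h2+M]\Big)[-M,M]\;.
$$
The recursion has depth $r\le\lceil\log(h+1)\rceil$, and by Lemma \ref{l:window} each level takes
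$\Ot(Mn^\w)$ time. Induction on $r$ gives $X(h)\subseteq\Pi(h+rM)$.

For the other inclusion, let $h>M$ and take a peak with rise $x\le h$ and fall $z$, where
$|x-z|\le M$. If $x\le h/2$, it belongs to $X(h/2)$ by induction. Otherwise, the shortest prefix
that rises by at least $h/2$ has a rise $x_1\in[h/2,h/2+M]$. The remaining rise is
$x_2=x-x_1\in[0,h/2]$. As $z\ge x_2-M$, some prefix of the falling part has a fall
$z_2\in[x_2-M,x_2]$. The middle of the peak, with rise $x_2$ and fall $z_2$, belongs to
$\Pi(h/2)\subseteq X(h/2)$. The rest falls by
$$
z-z_2=x_1+(z-x)+(x_2-z_2)\in[h/2-M,\ h/2+3M]\;.
$$
Hence the peak belongs to $X(h)$.

(ii) Suppose first that $t\le0$, and let $h'=h-s$. We claim that
\begin{equation}\label{e:exact}
P(h)[t]=\big(X(h')\,D^*[t-M,t]\big)[t]\ \cup\bigcup_{x=\max\{0,h'\}}^{h}U^*[x]\,D^*[t-x]\;,
\end{equation}
where the first term is omitted if $h'<0$. The right side is contained in the left, since
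$X(h')\subseteq\Pi(h)$. A peak of weight $t$ with rise $x\in[h',h]$ appears in the second term.
A peak of weight $t$ with rise $x<h'$ falls by $x-t\ge x$, so some prefix of its falling part has
a fall in $[x-M,x]$. Up to that point the peak belongs to $\Pi(h')[0,M]$, and the rest belongs to
$D^*[t-M,t]$. This proves (\ref{e:exact}).

The second term consists of at most $s+1=\Ot(M)$ Boolean matrix products. Their factors are
supplied by $O(\log(h+2))$ applications of Lemma \ref{l:window}. So the total time is
$\Ot(Mn^\w)$.

If $t>0$, the converse of $P(h)[t]$ is $(\bar D^*[0,h-t]\,\bar U^*)[-t]$. It is empty if $h<t$,
and otherwise it is computed by the case just treated.
\qed

\subsection{Contracting all peaks}

We ignore the test edges until the end of the proof. Call a walk an {\em ascent} if all its
prefixes have nonnegative weight, and a {\em descent} if all its suffixes have nonpositive weight.
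Thus an ascent is lowest at its start, and a descent is lowest at its end. Let $\cU$ and $\cD$ be
the relations that record the ends and weights of all ascents and of all descents. Reversing the
edges and negating their weights exchanges ascents and descents, and replaces the relations by
their converses. Every statement about ascents therefore has a counterpart for descents.

\begin{lemma}\label{l:generate}
$\cU=(\cU[0,M])^*$ and $\cD=(\cD[-M,0])^*$.
\end{lemma}
\Proof
A concatenation of ascents is an ascent. Conversely, cut a nonempty ascent after a nonempty prefix
of least weight. This weight is nonnegative and at most the weight of the first edge, so the prefix
belongs to $\cU[0,M]$. The rest is a shorter ascent, and we continue with it.
\qed

Put $H=M+n^2M^2$. The next lemma is the usual hill-cutting argument for one-counter automata.

\begin{lemma}\label{l:height}
Every triple of $\cU[0,M]$ is realized by an ascent with fewer than $n(H+1)$ edges, all of whose
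prefixes have weight at most $H$.
\end{lemma}
\Proof
Take a shortest ascent for the triple. Let the {\em level} of a position be the weight of the
prefix that ends there, and suppose that some position $p$ has level greater than $H$. For each
integer $\theta\in[M+1,H+1]$, let $I_\theta$ be the maximal interval of positions around $p$ on
which the level is at least $\theta$. The ascent starts and ends below $\theta$, so both ends of
$I_\theta$ have level in $[\theta,\theta+M-1]$. Label $\theta$ by the two end vertices of
$I_\theta$ and the amounts by which their levels exceed $\theta$.

There are only $n^2M^2$ labels, so some $\theta<\theta'$ have the same label. Then
$I_{\theta'}\subsetneq I_\theta$, and the two subwalks have the same ends and the same weight.
Replace the subwalk on $I_\theta$ by that on $I_{\theta'}$. The levels of the latter drop by
$\theta'-\theta$ and so remain at least $\theta$. This gives a shorter ascent, a contradiction.
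Finally, a shortest ascent does not visit a vertex twice at the same level, which bounds its
length.
\qed

\begin{lemma}\label{l:generators}
The relations $\cU[0,M]$ and $\cD[-M,0]$ can be computed in $\Ot(Mn^\w)$ time.
\end{lemma}
\Proof
Let $E_0$ be the relation formed by the edges. Given $E_j$, put $U_j=E_j[0,M]$ and
$D_j=E_j[-M,0]$. Let $E_{j+1}$ be the relation $X(H)$ that Lemma \ref{l:peak}(i) computes from $U_j$
and $D_j$. With $r=\lceil\log(n(H+1))\rceil$, we claim that $U_{r+1}=\cU[0,M]$ and
$D_{r+1}=\cD[-M,0]$. The time bound then follows.

An ascent followed by a descent is lowest at one of its two ends. It is therefore an ascent if its
weight is nonnegative, and a descent if its weight is nonpositive. By induction,
$U_j\subseteq\cU$ and $D_j\subseteq\cD$ for all $j$.

For the reverse inclusions we use only the following property.
\begin{quote}
$(*)$\quad $E_{j+1}$ contains every peak of $U_j$ and $D_j$ that has weight in $[-M,M]$ and whose
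rise and fall are both at most $H$.
\end{quote}
In particular $E_j\subseteq E_{j+1}$. Property $(*)$ is preserved by taking converses, so it is
enough to consider a triple of $\cU[0,M]$. A {\em $j$-route} is a factorization of this triple into
triples of $E_j$ in which every prefix has weight in $[0,H]$. By Lemma \ref{l:height} there is a
$0$-route that is a concatenation of at most $n(H+1)$ peaks, since a single edge is a peak. We show
that a $j$-route made of $p$ peaks yields a $(j+1)$-route made of at most $\lceil p/2\rceil$ peaks.

Consider one of the peaks, with rise $x$ and fall $z$. Both are at most $H$. If $x\ge z$, take the
shortest suffix of the rising part that rises by at least $z$. Together with the whole falling
part it forms a peak of weight in $[0,M]$, which by $(*)$ is a single triple of $U_{j+1}$. So the
original peak can be replaced by a sequence from $U_{j+1}$, which we call rising. If $x<z$, take
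the shortest prefix of the falling part that falls by at least $x$. Together with the whole rising
part it is a single triple of $D_{j+1}$. So the peak can be replaced by a sequence from $D_{j+1}$,
which we call falling.

Make this replacement in all $p$ peaks. The prefix weights at their boundaries do not change, and
between consecutive boundaries they are now monotone. Hence we have a $(j+1)$-route. To divide it
into peaks, we need to start a new peak only where a falling sequence is followed by a rising one.
Such pairs of sequences are disjoint. None of them contains the first sequence, which is rising
because its weight is nonnegative. The number of peaks is thus at most
$1+\lfloor(p-1)/2\rfloor=\lceil p/2\rceil$.

It follows that some $r$-route is a single peak. By $(*)$, the triple belongs to $U_{r+1}$.
\qed

\subsection{Reporting the pairs}

For $h\ge0$ let
$$
R(h,t)=(\cD[-h,0]\ \cU)[t]\;.
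$$
Cutting a walk at a lowest position gives a descent followed by an ascent. So $R(h,t)$ records
exactly the walks of weight $t$ in which every prefix has weight at least $-h$. By Lemma
\ref{l:generate}, negating all weights turns $R(h,t)$ into $P(h)[-t]$, where $U$ is the negation of
$\cD[-M,0]$ and $D$ is the negation of $\cU[0,M]$. Lemmas \ref{l:generators} and \ref{l:peak}(ii)
compute it in $\Ot(Mn^\w)$ time.

By Lemma \ref{l:short}, the answer to Exact Walk is $R(M\Lambda,t)$.

For a one-counter automaton, let $Z$ be the relation formed by the test edges. The runs from
counter $a$ to counter $b$ that use no test are recorded by $R(a,b-a)$. A run that uses a test
begins with a descent of weight $-a$ and ends with an ascent of weight $b$. In between it consists
of tests and ascents of weight $0$. Conversely, every such concatenation is a run. The answer is
therefore
$$
R(a,b-a)\ \cup\ \cD[-a]\ (\cU[0]\cup Z)^*\ \cU[b]\;.
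$$
The relations $\cD[-a]$ and $\cU[b]$ are given by Lemmas \ref{l:generate} and \ref{l:window}. The
middle factor is the transitive closure of a Boolean matrix and takes $\Ot(n^\w)$ time. This
proves Theorem \ref{t:main-2}. \qed

\section{Proof of Proposition \ref{p:lower}}\label{s:lower}

Abboud, Bringmann, Hermelin and Shabtay \cite{ABHS22} proved the following under SETH. For every
$\varepsilon>0$ there is an $\eta>0$ such that Subset Sum with $N$ positive items and target $T$
cannot be solved in $O(T^{1-\varepsilon}2^{\eta N})$ time. We split the items into digits, as in the
lower bounds of \cite{JR23}.

Assume that all items are at most $T$, and write each as a vector of $d$ digits in base
$\beta=\lfloor T^{1/d}\rfloor+1$. A set of items sums to $T$ exactly when its digit vectors sum to
some $t\in\{0,\ldots,N(\beta-1)\}^d$ with $\sum_it_i\beta^{i-1}=T$. Each $t_i$ is determined modulo
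$\beta$ by the earlier coordinates, so there are at most $N^d$ such targets, and they are easily
listed.

Take vertices $0,\ldots,N$, and join $i-1$ to $i$ by two edges. One has weight zero, and the other
has the digit vector of the $i$th item as its weight. The Subset Sum instance is decided by at
most $N^d$ instances of Exact Walk from $0$ to $N$, with $M=\beta$ and $n=N+1$. Alternatively,
replace each edge of the second kind by a path of $\beta$ edges with weights in $\{0,1\}^d$. Then
$M=1$ and $n\le N\beta+1$, and for $d\ge2$ the graph is built in $T^{1/2}N^{O(1)}$ time. Either
algorithm excluded by the proposition would thus solve Subset Sum in
$\Ot(T^{1-\delta/d}N^{O(1)})$ time, a contradiction. \qed

\section{Concluding remarks}

We have shown that walks of prescribed vector weight can be detected, and their least costs
computed, with an exponent linear in the dimension. For detection the exponent of $M$ is optimal
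under SETH. The exponent of $n$ is determined only up to a constant factor: it lies between $d$
and $\w(d+1)$. Theorem \ref{t:main-2} shows that the upper bound is not tight for $d=1$. It is
natural to ask whether $\Ot((Mn^\w)^d)$ time, or even $\Ot(M^dn^{d+O(1)})$ time, is possible for
every fixed $d$.

Bundles do not record the values of the counters along a walk, so Theorem \ref{t:main} says nothing
about counters that must stay nonnegative. We do not know whether an exponent linear in $d$ is
possible for one nonnegative counter together with $d$ unrestricted ones.

\end{document}
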